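\documentclass{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Ranks of polytopes in characteristic 2]{The ranks of regular polytopes for symplectic and orthogonal groups in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{orthogonal group, symplectic group, string C-group, abstract regular polytope}

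\begin{abstract}
For all $m\geq 2$ and all even $q$, we determine the ranks of the abstract regular polytopes with automorphism group $\Sp(2m,q)$ or $\Orth^{\pm}(2m,q)$. For $q\geq 4$ the highest ranks are $2m+1$ and $2m$, respectively, which solves a problem of Leemans. For $q=2$ they are $2m$ and $2m-1$, apart from three symmetric groups. Every rank from $3$ up to the highest occurs. We also show that an irreducible linear string group of degree $n$ with connected diagram has rank at most $n+1$, over any field.
\end{abstract}

\maketitle

%%%%%%%
\section{Introduction}
Building on work of Monson and Schulte in odd characteristic~\cite{MS3}, Brooksbank, Ferrara and Leemans~\cite{BFL} constructed regular polytopes of high rank for the symplectic and orthogonal groups in characteristic 2. Their results are phrased in terms of generating sequences of involutions $\rho_1,\ldots,\rho_r$ that have the \emph{intersection property}
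\begin{align}
\label{eq:IP}
\forall I,J\subseteq\{1,\ldots,r\} & & \la\rho_i\colon i\in I\ra\cap\la\rho_i\colon i\in J\ra=\la\rho_i\colon i\in I\cap J\ra
\end{align}
and in which $\rho_i$ commutes with $\rho_j$ whenever $|i-j|>1$. A group with such a sequence of distinct generators is a \emph{string C-group of rank $r$}. These are exactly the automorphism groups of the abstract regular polytopes of rank $r$~\cite[Section 2E]{ARP}. Let $\rk(G)$ be the set of all $r$ for which $G$ is a string C-group of rank $r$. Brooksbank and Leemans applied rank reduction to the polytopes of~\cite{BFL} and obtained the following.

\begin{thm}[{\cite{BFL}, \cite[Theorem 1.4]{BL}}]
\label{thm:known}
If $m\geq 2$ and $q\geq 4$ is even, then $\rk(\Sp(2m,q))\supseteq\{3,\ldots,2m+1\}$ and $\rk(\Orth^{\pm}(2m,q))\supseteq\{3,\ldots,2m\}$.
\end{thm}

Two questions remained. The first is whether higher ranks occur. Leemans expected that they do not, and posed this as~\cite[Problem 9]{Le}. (The intervals above appear as the full sets of ranks in a table in~\cite{Br}, but the work cited there proves only existence for general $m$.) The second concerns the field $\F_2$, where the construction of~\cite{BFL} fails. It is asked there whether the groups $\Orth^{\pm}(2m,2)$ are string C-groups, with computer evidence for rank $2m-1$. Our main result settles both questions.

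\begin{thm}
\label{thm:main}
Let $m\geq 2$ and let $q$ be a power of $2$.
\begin{enumerate}
\item[(a)] If $q\geq 4$, then
\[
\rk(\Sp(2m,q))=\{3,\ldots,2m+1\},\qquad \rk(\Orth^{\pm}(2m,q))=\{3,\ldots,2m\}.
\]
\item[(b)] If $q=2$, then
\[
\rk(\Sp(2m,2))=\{3,\ldots,2m\},\qquad \rk(\Orth^{\pm}(2m,2))=\{3,\ldots,2m-1\},
\]
except for $\Orth^-(4,2)\cong\Sym(5)$, $\Sp(4,2)\cong\Sym(6)$ and $\Orth^+(6,2)\cong\Sym(8)$. For these, $\rk(\Sym(\nu))=\{3,\ldots,\nu-1\}$.
\end{enumerate}
\end{thm}

The upper bounds start from a fact of linear algebra that involves neither involutions nor the intersection property. Call a sequence $x_1,\ldots,x_r$ of endomorphisms of a vector space, with $r\geq 2$, a \emph{string} if
\begin{equation}
\label{eq:string}
x_ix_j\neq x_jx_i\iff |i-j|=1.
\end{equation}
Call it \emph{irreducible} if its terms have no common proper nonzero invariant subspace.

\begin{thm}
\label{thm:bound}
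An irreducible string on an $n$-dimensional vector space over any field has at most $n+1$ terms.
\end{thm}

The groups $\Sp(2m,q)$ show that this bound is sharp. Our analysis of strings with $n$ or $n+1$ terms has a further consequence. It confirms for even $q$ an expectation of Brooksbank~\cite[Section 2]{Br}, and answers a question of Chen~\cite[Section 4]{Ch}.

\begin{coro}
\label{coro:simple}
Let $q$ be even. If $m\geq 3$, then every member of $\rk(\Omega^{\pm}(2m,q))$ is less than $2m$. If $q\geq 4$, then $\rk(G_2(q))=\{3,4,5\}$.
\end{coro}

Some small cases of Theorem~\ref{thm:main} were known: see~\cite{BFL,Br} for $\Sp(4,q)$, \cite{CDL} for $\Orth^-(4,q)$, and~\cite{CR} for $\Orth^-(6,2)$, the Weyl group of $E_6$. The closest precursor of Theorem~\ref{thm:bound} that we know is the theorem of Kionke and Schesler~\cite{KS} that $t$ mutually commuting pairs of non-commuting matrices require dimension at least $t+1$. None of our arguments uses a computer.

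%%%%%%%
\section{Symplectic and orthogonal spaces}
\label{sec:background}
We refer to~\cite{Ta} for the classical groups. Throughout, $q$ is a power of 2 and linear maps act on the left. The \emph{support} of $g\in\GL(V)$ is $[V,g]=(g-1)V$. An involution with 1-dimensional support is a \emph{transvection}, and its support is its \emph{centre}.

\subsection{Involutions}
Let $(\,,\,)$ be a nondegenerate alternating form on a space $V$ in characteristic 2. If $\rho\in\Sp(V)$ is an involution and $x=\rho-1$, then $x^2=0$ and $(xu,v)=(u,xv)$. Thus $xV$ is totally isotropic and $\ker x=(xV)^{\perp}$.

Now let $\phi$ be a quadratic form with polar form $(\,,\,)$ and isometry group $\Orth(V)$. If $\rho\in\Orth(V)$, then
\begin{equation}
\label{eq:phi}
\phi(xv)=(v,xv)\qquad(v\in V).
\end{equation}
The transvections in $\Orth(V)$ are the \emph{symmetries} $\sigma_v\colon u\mapsto u+\phi(v)^{-1}(u,v)v$, where $v$ is nonsingular. The elements with even-dimensional support form a subgroup of index 2.

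We also allow the polar form to have a 1-dimensional radical spanned by a nonsingular vector. In that case $\Orth(V)\cong\Sp(V/V^{\perp})$.

\subsection{Groups generated by transvections}
Let $n$ be even. The even subsets of $\{1,\ldots,n+2\}$, taken modulo complementation, form a symplectic $\F_2$-space of dimension $n$ with form $|X\cap Y|\bmod 2$. This is the \emph{natural module} for $\Sym(n+1)$ and $\Sym(n+2)$. For $n\geq 6$ the transvections in these groups are the transpositions, and $(i\;j)$ has centre $\{i,j\}$.

We need the symplectic case of the classification of groups generated by transvections~\cite{Mc,Po,Ka}; see also~\cite[Section 2]{BK} and~\cite[Theorem 1.4]{Eb}.

\begin{thm}
\label{thm:transv}
Let $n\geq 4$, and let $N$ be an irreducible subgroup of $\Sp(n,q)$ generated by transvections. Then $N$ is conjugate in $\GL(n,q)$ to $\Sp(n,q_0)$ or $\Orth^{\pm}(n,q_0)$ for a subfield $\F_{q_0}$ of $\F_q$, or to $\Sym(n+1)$ or $\Sym(n+2)$ acting on the natural module.
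\end{thm}

\subsection{String C-groups}
If two consecutive generators of a string C-group commute, the group is a nontrivial direct product. Each group in Theorem~\ref{thm:main} and Corollary~\ref{coro:simple} has a unique minimal normal subgroup, so its string C-group generators always satisfy~\eqref{eq:string}.

\begin{prop}[{\cite[Proposition 2E16]{ARP}}]
\label{prop:IP}
Let $\rho_1,\ldots,\rho_r$ be involutions such that $\rho_i$ and $\rho_j$ commute for $|i-j|>1$. If $\la\rho_1,\ldots,\rho_{r-1}\ra$ and $\la\rho_2,\ldots,\rho_r\ra$ are string C-groups on these generators and meet in $\la\rho_2,\ldots,\rho_{r-1}\ra$, then $\la\rho_1,\ldots,\rho_r\ra$ is a string C-group.
\end{prop}

\begin{prop}[{\cite[Corollary 1.2]{BL}}]
\label{prop:reduce}
Let $G$ be a string C-group on generators $\rho_1,\ldots,\rho_r$ satisfying~\eqref{eq:string}, with $r\geq 4$. If $\rho_3\rho_4$ has odd order, then $G$ is a string C-group on $\rho_2,\rho_1\rho_3,\rho_4,\ldots,\rho_r$.
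\end{prop}

%%%%%%%
\section{Strings of linear maps}
\label{sec:strings}
In this section $x_1,\ldots,x_r$ is an irreducible string on an $n$-dimensional space $V$ over an algebraically closed field. Its reverse is again an irreducible string, as is the sequence of transposes on $V^*$. No $x_i$ is scalar.

Let $A_j$ be the unital algebra generated by the $x_i$ with $i\leq j$, and $B_j$ the one generated by the $x_i$ with $i\geq j$. Then $A_j$ commutes with $B_{j+2}$. For $s\in\{0,1\}$, let $C_s$ be the unital algebra generated by the $x_i$ with $i\neq s+1$. Given a nonzero $C_s$-submodule $W$ of $V$, put
\[
W_j=A_jW\qquad(s\leq j\leq r),
\]
so that $W_s=W$.

\begin{lem}
\label{lem:chain}
Suppose $r\geq 3$.
\begin{enumerate}
\item[(a)] $W_j$ is a $B_{j+2}$-module, and is a sum of homomorphic images of $W$.
\item[(b)] If $j<r$ and $W_j\neq V$, then $W_j<W_{j+1}$.
\item[(c)] If $x_r$ is scalar on $W$, then it acts as the same scalar on $W_{r-2}$, and $W_s<W_{s+1}<\cdots<W_{r-1}$.
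\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $B_{j+2}\subseteq C_s$ commutes with $A_j$. If $W_j=W_{j+1}$, this space is invariant under $A_{j+1}$ and $B_{j+2}$, and so equals $V$. This proves (b). In (c), the first assertion follows from (a). It implies $W_{r-2}\neq V$, so (b) applies for all $j\leq r-2$.
\end{proof}

\begin{prop}
\label{prop:bound}
\begin{enumerate}
\item[(a)] We have $r\leq n+1$. If $B_2$ is reducible on $V$, then $r\leq n$.
\item[(b)] Suppose that $r\geq 3$, that $W$ is an irreducible $C_s$-submodule with $\dim W\leq n/2$, and that $x_r$ is not scalar on $W$. Then $r-s\leq n/2+2$. If equality holds, then $V$ is a direct sum of copies of an irreducible $B_b$-module of dimension $e$, where $2\leq e\leq\dim W$ and $b=n/e+1+s\leq r$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove both parts by induction on $n$, beginning with (b).

By Schur's lemma $x_r$ is not central in the action of $C_s$ on $W$. So $r-1\geq s+2$, and $x_{r-1}$ and $x_r$ do not commute on $W$. Let $a\geq s+2$ be least such that $x_a,\ldots,x_r$ restrict to a string on $W$. The other generators of $C_s$ commute with $B_a$ on $W$. Hence $W$ is a direct sum of copies of an irreducible $B_a$-module $Y$, on which $x_a,\ldots,x_r$ form an irreducible string. Put $e=\dim Y$, so that $2\leq e\leq n/2$.

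Let $b=a$ if $B_{a+1}$ is reducible on $Y$, and $b=a+1$ otherwise. In both cases $Y$ is an irreducible $B_b$-module, and (a) applied to $Y$ gives
\[
r-b+1\leq e.
\]

We claim that $W_j\neq V$ for $s\leq j\leq b-3$. By Lemma~\ref{lem:chain}(a) it suffices to find a nonzero element of $B_{b-1}$ that kills $W$. Suppose $b=a$. If there is any such $j$ then $a-1\geq s+2$, and $x_{a-1}x_a-x_ax_{a-1}$ kills $W$ by the minimality of $a$. Suppose $b=a+1$. By Burnside's theorem some $y\in B_{a+1}$ acts as $x_a$ on $Y$, and hence on $W$. The element $x_a-y$ is nonzero, because $x_{a-1}$ commutes with $y$ but not with $x_a$. This proves the claim.

By Lemma~\ref{lem:chain}, $W_s<\cdots<W_{b-2}$, and each of these spaces is a direct sum of copies of the $B_b$-module $Y$. Therefore $(b-1-s)e\leq n$, and
\[
r-s\leq(b-1-s)+e\leq n/e+e\leq n/2+2.
\]
Equality forces $(b-1-s)e=n$, and so $W_{b-2}=V$. This proves (b).

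For (a) we may assume $r\geq 3$, since $n\geq 2$. Let $s=0$ if $B_2$ is reducible, and $s=1$ otherwise. We must show that $r-s\leq n$. The algebra $C_s$ is reducible, since $C_1$ centralizes $x_1$. So either the bottom or the top factor of a composition series has dimension at most $n/2$. Passing to $V^*$ if necessary, we obtain an irreducible $C_s$-submodule $W$ with $\dim W\leq n/2$. If $x_r$ is scalar on $W$, then $r-s\leq\dim W_{r-1}\leq n$ by Lemma~\ref{lem:chain}(c). Otherwise $n\geq 4$, and $r-s\leq n/2+2\leq n$ by (b).
\end{proof}

%%%%%%%
\section{Long strings in symplectic groups}
\label{sec:long}
Let $V$ be a nondegenerate symplectic $\F_q$-space of dimension $n$. Let $\rho_1,\ldots,\rho_r$ be a string of involutions generating an absolutely irreducible subgroup $G$ of $\Sp(V)$. Put
\[
x_i=\rho_i-1,\qquad U_i=x_iV,\qquad H=\la\rho_1,\ldots,\rho_{r-1}\ra.
\]
In the first three lemmas we assume that
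\begin{equation}
\label{eq:long}
r\geq n\geq 6,\qquad\text{or}\qquad (n,r)=(4,5)\text{ and }G=\Orth^{\pm}(4,q).
\end{equation}
In their proofs we extend scalars to the algebraic closure and apply Section~\ref{sec:strings} to $x_1,\ldots,x_r$. In particular $r\leq n+1$. Since $x_i$ is nilpotent, it is scalar on an invariant subspace only if it kills that subspace, and it kills every invariant 1-space.

\begin{lem}
\label{lem:end}
At least one of $\rho_1$ and $\rho_r$ is a transvection.
\end{lem}

\begin{proof}
Suppose not. We first show that, after reversing the string if necessary, $U_1$ contains a nonzero $B_3$-submodule $W$ with $x_rW=0$.

Any irreducible $B_3$-submodule $W$ of $U_1$ is an irreducible $C_1$-submodule of dimension at most $n/2$. If $x_rW\neq 0$, then $r\leq n/2+3$ by Proposition~\ref{prop:bound}(b). So $(n,r)$ is $(6,6)$ or $(4,5)$, and equality holds in that proposition.

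Let $(n,r)=(6,6)$. If $x_1$ has rank 3, the symmetric form $(u,x_1v)$ has odd rank and so is not alternating. Then there is a unique $w\neq 0$ with $(v,x_1v)=(v,w)^2$ for all $v$. It lies in $(\ker x_1)^{\perp}=U_1$ and is fixed by $\rho_3,\ldots,\rho_r$, so we may take $\la w\ra$ in place of $W$. If $x_r$ has rank 3, we reverse the string and do the same. If both have rank 2, then $e=2$ and $V$ is a sum of three isomorphic $B_b$-modules. So the rank of $x_r$ is divisible by 3, a contradiction.

Let $(n,r)=(4,5)$. Then $e=2$ and $b=4$, so $V=M\otimes Y$ with $\dim M=\dim Y=2$ and $B_4=1\otimes\End(Y)$. Thus $x_1,x_2\in\End(M)\otimes 1$, and $x_1,x_2,x_4,x_5$ all have rank 2. As $G$ is the full orthogonal group, some generator has odd-dimensional support, so $\rho_3$ is a symmetry. Its centre lies in $\ker x_1\cap\ker x_5=x_1x_5V$. But~\eqref{eq:phi} gives $\phi(x_1x_5v)=(v,x_5x_1x_5v)=0$, so this centre is singular, a contradiction.

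So we have $W$ as claimed, and we use Lemma~\ref{lem:chain} with $s=1$. The space $W_{r-2}$ has dimension at least $r-2$ and lies in $\ker x_r$, which has dimension at most $n-2$. Hence $r=n\geq 6$ and $\dim W_j=j$ for $1\leq j\leq r-2$.

Let $w_1$ span $W$, and put $w_j=x_jw_{j-1}$ for $2\leq j\leq r-1$. Write $W_0=0$. For these $j$, the map $x_j$ kills $W_{j-2}$. It does not preserve $W_{j-1}$, since $W_{j-1}<W_j$. By induction, $w_j\in W_j\setminus W_{j-1}$. As $x_1$ kills the 1-space $W_2/W_1$, we have $x_1w_3=x_3x_1w_2\in x_3W_1=0$. It follows that $x_1w_j=0$ for all $j\neq 2$.

The hyperplane $X=\la w_1,\ldots,w_{r-1}\ra=W_{r-2}+x_{r-1}W_{r-2}$ is invariant under every $x_i$ with $i\notin\{r-2,r\}$, and the remaining two maps preserve $W_{r-2}$. By irreducibility, $V=X+\la x_iw_{r-1}\ra$ for some $i\in\{r-2,r\}$. Since $i\geq 3$, we have $x_1x_iw_{r-1}=0$. So $x_1V=\la x_1w_2\ra$, and $\rho_1$ is a transvection after all.
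\end{proof}

\begin{lem}
\label{lem:cases}
After reversing the string if necessary, one of the following holds:
\begin{enumerate}
\item[(i)] $r=n$ and every $\rho_i$ is a transvection;
\item[(ii)] $\rho_1$ is a transvection and $H$ is absolutely irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
If $A_{r-1}$ and $B_2$ are both irreducible, then (ii) follows from Lemma~\ref{lem:end}. So we may suppose that $B_2$ is reducible. By Proposition~\ref{prop:bound}(a), $r=n\geq 6$.

A proper $B_2$-submodule or its perp-space has dimension at most $n/2$, so there is an irreducible $B_2$-submodule $Z$ with $\dim Z\leq n/2$. Since $n>n/2+2$, Proposition~\ref{prop:bound}(b) with $s=0$ shows that $x_rZ=0$. By Lemma~\ref{lem:chain}(c), the space $Z_j=A_jZ$ has dimension $j+1$ for $0\leq j\leq r-1$. In particular $Z$ is a 1-space, and $x_i$ kills $Z_j$ whenever $i\geq j+2$. Thus $x_r$ kills the hyperplane $Z_{r-2}$, and $\rho_r$ is a transvection.

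Apply Lemma~\ref{lem:chain}(c) to the reversed string and the 1-space $U_r$. It shows that $B_3U_r$ has dimension at least $n-2$ and is killed by $x_1$. The space $B_2U_r$ lies in $U_2+\cdots+U_r\leq Z^{\perp}$, so it is proper. It is therefore not $x_1$-invariant, and does not contain $U_1$. Hence $\ker x_1\geq B_3U_r+U_1$ has dimension at least $n-1$, and $\rho_1$ is a transvection too.

If $A_{r-1}$ is irreducible, (ii) holds. Otherwise the same argument for the reversed string gives spaces $Z'_j$ of dimension $n+2-j$, for $2\leq j\leq r+1$, such that $x_i$ kills $Z'_j$ whenever $i\leq j-2$. Let $2\leq i\leq r-1$. Then $Z_{i-2}\cap Z'_{i+2}$ is killed by all of $x_1,\ldots,x_r$, and so is zero. Thus $\ker x_i$ contains $Z_{i-2}\oplus Z'_{i+2}$, of dimension $n-1$, and (i) holds.
\end{proof}

Suppose that we are in case (ii), and let $\cO_j$ be the orbit of the point $U_1$ under $\la\rho_1,\ldots,\rho_j\ra$. It spans $W_j=A_jU_1$. By Lemma~\ref{lem:chain}(c),
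\begin{equation}
\label{eq:flag}
W_1<W_2<\cdots<W_{r-1}=V,\qquad U_r\leq W_{r-2}^{\perp}.
\end{equation}
Make $\cO_j$ a graph by joining two points when they are not orthogonal. Its components are permuted transitively by $\la\rho_1,\ldots,\rho_j\ra$. Let $N$ be the normal closure of $\rho_1$ in $H$.

\begin{lem}
\label{lem:orbits}
In case \textup{(ii)} the following hold.
\begin{enumerate}
\item[(a)] If $t\leq r-1$ and $\cO_t$ has $c$ components, each spanning a $d$-space, then $t\leq c+d-1$.
\item[(b)] $N$ is absolutely irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $j\leq t$, let $c_j$ be the number of components of $\cO_t$ that meet $\cO_j$. The nonempty intersections are permuted transitively by $\la\rho_1,\ldots,\rho_j\ra$, so they all span spaces of the same dimension $d_j$. Both $c_j$ and $d_j$ are nondecreasing in $j$. If neither increases from $j$ to $j+1$ then $W_j=W_{j+1}$, contrary to~\eqref{eq:flag}. Since $c_1=d_1=1$, we get $c+d\geq t+1$.

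(b) Take $t=r-1$. The spans of the components are mutually orthogonal and together span $V$. So they are nondegenerate, $d\geq 2$ and $cd=n$. If $c\geq 2$, then (a) gives $r\leq c+d\leq n/2+2$, contrary to~\eqref{eq:long}. Thus $\cO_{r-1}$ is connected. An $N$-invariant subspace contains every point of $\cO_{r-1}$ to which it is not orthogonal. If it is nonzero it therefore contains one of these points, and hence all of them.
\end{proof}

We now bring in the intersection property. It is used only through the facts that $H\neq G$ and that $H$ is again a string C-group.

\begin{prop}
\label{prop:large-q}
If $q\geq 4$ and $n\geq 4$, then $n+1\notin\rk(\Orth^{\pm}(n,q))$.
\end{prop}

\begin{proof}
Suppose that $G=\Orth(V)$ is a string C-group of rank $r=n+1$. We may assume that case (ii) of Lemma~\ref{lem:cases} holds. Each point of $\cO_{r-1}$ contains a unique vector $v$ with $\phi(v)=1$, and $H$ permutes the set $T$ of these vectors. Let $\F_0$ be the field generated by the values $(u,v)$ for $u,v\in T$, and let $V_0$ be the $\F_0$-span of $T$.

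A basis of $V$ chosen from $T$ has an invertible Gram matrix over $\F_0$, so it is also an $\F_0$-basis of $V_0$. Moreover $\phi(V_0)\subseteq\F_0$, and $H$ preserves $V_0$. By~\eqref{eq:flag}, $W_{r-2}$ is a hyperplane and $U_r=W_{r-2}^{\perp}$. As $W_{r-2}$ is spanned by elements of $T$, we have $\rho_r=\sigma_z$ for some $z\in V_0$. So $G$ preserves $V_0$ and embeds in $\Orth(V_0)$. This forces $\F_0=\F_q$.

For $u,v\in T$, the element $\sigma_u\sigma_v$ of $N$ has trace $(u,v)^2$. Hence $N$ cannot be written over a proper subfield of $\F_q$. By Lemma~\ref{lem:orbits}(b) and Theorem~\ref{thm:transv}, $N$ is isomorphic to $\Sp(n,q)$ or $\Orth^{\pm}(n,q)$. Lagrange's theorem now gives $N=G$, which contradicts $N\leq H<G$.
\end{proof}

\begin{prop}
\label{prop:two}
Let $n\geq 6$, and let $G$ be a string C-group of rank $r$.
\begin{enumerate}
\item[(a)] If $G=\Orth^{\pm}(n,2)$ and $G\neq\Orth^+(6,2)$, then $r\leq n-1$.
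\item[(b)] If $G=\Sp(n,2)$, then $r\leq n$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $r\geq n$ in (a), or that $r\geq n+1$ in (b). In both cases $|G|>(n+2)!$. Over $\F_2$ the product of two non-commuting symplectic transvections has order 3. So in case (i) of Lemma~\ref{lem:cases}, $G$ would be a quotient of $\Sym(n+1)$. We may therefore assume case (ii), and Theorem~\ref{thm:transv} applies to $N$.

Suppose first that $N=\Sym(\nu)$ with $\nu\in\{n+1,n+2\}$, and identify $V$ with the natural module. As $\nu\geq 7$, every automorphism of $N$ is inner. As $N$ is absolutely irreducible, its centralizer in $\GL(V)$ is trivial. So $H=N$.

The points of $\cO_{r-2}$ are pairs, and two distinct pairs are joined exactly when they meet. Let $\cO_{r-2}$ have $c$ components, each involving $\delta\geq 2$ letters. Then $c\delta\leq\nu$, and each component spans a space of dimension at most $\delta-1$. Lemma~\ref{lem:orbits}(a) gives
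\[
r\leq c+\delta.
\]
If $c\geq 2$, then $r\leq\nu/2+2\leq n/2+3$, so $r=n=6$ and $\nu=8$. But then $G=\Orth^-(6,2)$, whose order is prime to 7, and this is impossible. Hence $c=1$ and $\delta\geq n-1$.

It follows that $W_{r-2}^{\perp}$ is represented by the even subsets of the remaining letters of $\{1,\ldots,n+2\}$, of which there are at most three. Since $U_r\leq W_{r-2}^{\perp}$ is totally isotropic, it is spanned by a single pair. So $\rho_r$ is a transposition and $G\leq\Sym(n+2)$, a contradiction.

Thus $N$ is symplectic or orthogonal, and is not $\Orth^+(6,2)$. In (a) this forces $N=G$, which is impossible. In (b), $N\neq G$ means that $N$ is orthogonal. Its normalizer in $G$ preserves its unique invariant quadratic form with polar form $(\,,\,)$, so $H=N$. But $H$ is a string C-group of rank at least $n$, contrary to (a).
\end{proof}

%%%%%%%
\section{String groups over the field of two elements}
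\label{sec:construct}
All spaces in this section are over $\F_2$. Here a string of symmetries generates only a quotient of a symmetric group, so we start from trees of symmetries and fold them into strings.

For a tree $T$, let $V_T$ be the quadratic space that has the nodes of $T$ as a basis, where $\phi(v)=1$ for each node $v$, and $(u,v)=1$ exactly when $u$ and $v$ are adjacent. For a set $I$ of nonsingular vectors, put $\Gamma_I=\la\sigma_v\colon v\in I\ra$. For a subspace $L$ of a nondegenerate quadratic space $V$, put
\[
\Orth_L=\{g\in\Orth(V)\colon[V,g]\leq L\}.
\]
This is the pointwise stabilizer of $L^{\perp}$, and $\Orth_L\cap\Orth_M=\Orth_{L\cap M}$.

The first lemma is a version of results of Janssen~\cite{Ja} and of Brown and Humphries~\cite{BH}. We prove the form that we need.

\begin{lem}
\label{lem:full}
Let $I$ be a linearly independent set of nonsingular vectors in a nondegenerate quadratic space $V$. Suppose that the non-orthogonality graph on $I$ is a tree containing the Dynkin diagram $E_6$. Then $\Gamma_I=\Orth_{\la I\ra}$.
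\end{lem}

\begin{proof}
For $I=E_6$ this is the classical isomorphism $W(E_6)\cong\Orth^-(6,2)$~\cite[Chapter VI, \S4, Exercises]{Bo}. We add nodes one at a time. So let $L$ contain a nondegenerate 6-space, let $v\notin L\cup L^{\perp}$ be nonsingular, and put $L'=L+\la v\ra$. We must show that $\Gamma=\la\Orth_L,\sigma_v\ra$ equals $\Orth_{L'}$.

Choose $f\in L^{\perp}$ with $(f,v)=1$. Then $\Orth_L$ is the stabilizer of $f$ in $\Orth_{L'}$. So an element $g\in\Orth_{L'}$ lies in $\Gamma$ as soon as $gf\in\Gamma f$.

We first show that $\sigma_y\in\Gamma$ for every nonsingular $y\in v+L$. If $y\notin L^{\perp}$, then by Witt's theorem there is an isometry that fixes $L^{\perp}$ pointwise and maps $v$ to $y$, so $\sigma_y\in\Gamma$. If $y\in L^{\perp}$, let $e_1,e_2,e_3$ be the nonzero vectors of a totally singular 2-space in the given 6-space. The vectors $y_i=y+e_i$ are nonsingular and mutually orthogonal, and lie outside $L^{\perp}$. Hence $\sigma_yf=f+y=\sigma_{y_1}\sigma_{y_2}\sigma_{y_3}f\in\Gamma f$, and again $\sigma_y\in\Gamma$.

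Now let $g\in\Orth_{L'}$ and write $gf=f+y$. Then $y\in L'$ and $\phi(y)=(f,y)$. If $y\notin L$, then $y$ is nonsingular and $gf=\sigma_yf$.

If $y\in L$, then $y$ is singular. Some vector of $v+L$ is orthogonal to $y$, since otherwise $gf\in L'^{\perp}$, and then $f\in L'^{\perp}$. The vectors of $v+L$ orthogonal to $y$ form a coset of $L\cap y^{\perp}$. The polar form does not vanish on $L\cap y^{\perp}$, so $\phi$ is not constant on this coset. Choose a nonsingular vector $y_1$ in it. Then $y_2=y_1+y$ is nonsingular and orthogonal to $y_1$, and $gf=\sigma_{y_1}\sigma_{y_2}f$. In both cases $g\in\Gamma$.
\end{proof}

Consequently, if $T$ contains $E_6$, and $V_T$ is nondegenerate or has a nonsingular 1-dimensional radical, then
\begin{equation}
\label{eq:gen}
\Gamma_T=\Orth(V_T).
\end{equation}
In the second case, embed $V_T$ as a hyperplane in a nondegenerate space. By Witt's theorem every isometry of $V_T$ extends. The extension fixes the radical vector, which spans $V_T^{\perp}$, so Lemma~\ref{lem:full} applies to it.

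The next lemma provides the intersection property.

\begin{lem}
\label{lem:tail}
Let $t_1,\ldots,t_\ell$, with $\ell\geq 2$, be nonsingular vectors in a quadratic space $V$ such that $(t_i,t_j)=1$ exactly when $|i-j|=1$. Let $\alpha$ and $\beta$ be involutory isometries, and put $z=t_1+\beta t_1$. Suppose that
\begin{enumerate}
\item[(i)] $\alpha$ fixes every $t_i$, and $\beta$ fixes $t_2,\ldots,t_\ell$;
\item[(ii)] the $t_i$ are linearly independent modulo $[V,\alpha]+[V,\beta]$;
\item[(iii)] $(z,t_1)=0$, and some $y$ orthogonal to every $t_i$ has $(y,z)=1$.
\end{enumerate}
Then $\alpha,\beta,\sigma_{t_1},\ldots,\sigma_{t_\ell}$ generate a string C-group.
\end{lem}

\begin{proof}
The commuting relations follow from (i). Put $\Lambda_j=\la\beta,\sigma_{t_1},\ldots,\sigma_{t_j}\ra$ for $0\leq j\leq\ell$. By (iii), $\sigma_{t_1}$ commutes with its conjugate under $\beta$, so $(\beta\sigma_{t_1})^4=1$. Thus $\Lambda_j$ is a quotient of the Coxeter group $[4,3,\ldots,3]$ of rank $j+1$, and $|\Lambda_j:\Lambda_{j-1}|\leq 2(j+1)$ for $j\geq 1$.

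Fix $j\geq 1$. By (ii) there is $f\in V^*$ with $f(t_j)=1$ that vanishes on $[V,\alpha]+[V,\beta]$ and on the other $t_i$. It is fixed by $\la\alpha,\Lambda_{j-1}\ra$. Write $\hat v$ for the functional $(v,\cdot)$, and put
\[
f_i=f+\hat t_j+\hat t_{j-1}+\cdots+\hat t_i\qquad(1\leq i\leq j+1),
\]
so that $f_{j+1}=f$. By (i) and (iii), $z$ is orthogonal to every $t_i$. For $i\leq j$, the symmetry $\sigma_{t_i}$ therefore interchanges $f_{i+1}$ with $f_i$, and $f_{i+1}+\hat z$ with $f_i+\hat z$. Also $\beta$ interchanges $f_1$ with $f_1+\hat z$.

These $2(j+1)$ functionals are distinct. Indeed, evaluation at $y$ detects the summand $\hat z$, and no sum of consecutive $\hat t_i$ is zero. Hence $|\Lambda_j:\Lambda_{j-1}|=2(j+1)$, and $\Lambda_{j-1}$ is the stabilizer of $f$ in $\Lambda_j$.

It follows that each $\Lambda_j$ is the Coxeter group itself, and so is a string C-group. It also follows that $\la\alpha,\Lambda_{j-1}\ra\cap\Lambda_j=\Lambda_{j-1}$. Since $\alpha\neq\beta$, the result follows from Proposition~\ref{prop:IP} by induction on $j$.
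\end{proof}

We use three families of trees. Each contains a path $t_1,\ldots,t_\ell$ with $\ell\geq 3$, and each contains $E_6$.
\begin{itemize}
\item For $h\in\{2,4\}$, the tree $T_h$ is the path $u_h,\ldots,u_1,t_1,\ldots,t_\ell$ together with a node $u_0$ joined to $t_1$.
\item The tree $T'$ is the path $p,t_1,\ldots,t_\ell$ together with a node $t_1'$ joined to $t_2$ and a node $p'$ joined to $t_1'$.
\end{itemize}
Let $\tau$ be the isometry of $V_{T'}$ induced by the automorphism $(p\;p')(t_1\;t_1')$ of $T'$. Write $d$ for the number of nodes of the tree, and consider the following four sequences.
\[
\begin{array}{c|c|l|c|c}
 & \text{tree} & \text{sequence} & d & \text{length}\\ \hline
(\mathrm{A}) & T_2 & \sigma_{u_2},\ \sigma_{u_1}\sigma_{u_0},\ \sigma_{t_1},\ldots,\sigma_{t_\ell} & \ell+3 & d-1\\
(\mathrm{B}) & T' & \sigma_{p'},\ \tau,\ \sigma_{t_1},\ldots,\sigma_{t_\ell} & \ell+3 & d-1\\
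(\mathrm{C}) & T_4 & \sigma_{u_4}\sigma_{u_2},\ \sigma_{u_3}\sigma_{u_1}\sigma_{u_0},\ \sigma_{t_1},\ldots,\sigma_{t_\ell} & \ell+5 & d-3\\
(\mathrm{D}) & T_4 & \sigma_{u_4},\ \sigma_{u_3},\ \sigma_{u_2},\ \sigma_{u_1}\sigma_{u_0},\ \sigma_{t_1},\ldots,\sigma_{t_\ell} & \ell+5 & d-1
\end{array}
\]

\begin{prop}
\label{prop:fold}
Let $T$ be the tree of one of these sequences, and suppose that $V_T$ is nondegenerate or has a nonsingular $1$-dimensional radical. In case \textup{(D)} suppose that $V_T$ is nondegenerate. Then the sequence generates $\Orth(V_T)$ as a string C-group.
\end{prop}

\begin{proof}
For generation, by~\eqref{eq:gen} it suffices to obtain the symmetry of each node. In (A) and (D), use $(\sigma_{u_2}\sigma_{u_1}\sigma_{u_0})^3=\sigma_{u_0}$. In (B), conjugate by $\tau$.

In (C), the product $\sigma_{u_4}\sigma_{u_2}\sigma_{u_3}\sigma_{u_1}$ is a Coxeter element of $\Sym(5)$ and commutes with $\sigma_{u_0}$. So the fifth power of the product of the first two generators is $\sigma_{u_0}$, and the group contains $\sigma_{u_3}\sigma_{u_1}$. This element maps $t_1$ to $t_1+u_1$, which $\sigma_{t_1}$ maps to $u_1$. We obtain $\sigma_{u_1}$, and hence $\sigma_{u_3}$. Likewise $\sigma_{u_4}\sigma_{u_2}$ maps $u_1$ to $u_1+u_2$, and we obtain $\sigma_{u_2}$ and $\sigma_{u_4}$.

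The intersection property for (A), (B) and (C) follows from Lemma~\ref{lem:tail}, with $\alpha$ and $\beta$ the first two terms. In (A) and (C) we have $z=u_1+u_0$ and take $y=u_2$. In (B) we have $z=t_1+t_1'$ and take $y=p'$.

For (D), we show by induction on length that every interval of the sequence generates a string C-group. Lemma~\ref{lem:tail} covers the intervals that begin at $\sigma_{u_2}$ or later, and intervals of length at most 2 are clear.

Consider an interval of length at least 3 that begins at $\sigma_{u_4}$ or $\sigma_{u_3}$. Delete its last term, its first term, or both. Each resulting interval that contains $\sigma_{u_1}\sigma_{u_0}$ also contains $\sigma_{u_2}$. So the three intervals generate $\Gamma_I$, $\Gamma_J$ and $\Gamma_{I\cap J}$, where $I$ and $J$ are the sets of nodes involved in the first two. By Proposition~\ref{prop:IP} we need only show that $\Gamma_I\cap\Gamma_J=\Gamma_{I\cap J}$.

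If the interval ends at $\sigma_{t_j}$ with $j\geq 4$, then $I\cap J$ is a subtree containing $E_6$. Lemma~\ref{lem:full} gives
\[
\Gamma_I\cap\Gamma_J\leq\Orth_{\la I\ra}\cap\Orth_{\la J\ra}=\Orth_{\la I\cap J\ra}=\Gamma_{I\cap J}.
\]

Otherwise $I$ and $J$ are proper subsets of $E=\{u_0,\ldots,u_4,t_1,t_2,t_3\}$, a diagram of type $E_8$. The group $\Gamma_E$ is $\mathcal{W}/\{\pm1\}$, where $\mathcal{W}$ is the Weyl group of $E_8$~\cite[Chapter VI, \S4, Exercises]{Bo}. The standard parabolic subgroups satisfy $\mathcal{W}_I\cap\mathcal{W}_J=\mathcal{W}_{I\cap J}$, so it remains to exclude an element $g\in\mathcal{W}_I$ with $-g\in\mathcal{W}_J$. Such a $g$ would fix one fundamental weight and negate another, making the two orthogonal. This is impossible, since the inverse Cartan matrix of $E_8$ has positive entries.
\end{proof}

It remains to identify the spaces.

\begin{lem}
\label{lem:types}
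For even $d$ the three spaces are nondegenerate, and have the following types.
\[
\begin{array}{c|cccc}
d\bmod 8 & 0 & 2 & 4 & 6\\ \hline
V_{T_2} & + & + & - & -\\
V_{T'} & - & + & + & -\\
V_{T_4} & + & - & - & +
\end{array}
\]
The space $V_{T_2}$ for $d\equiv 3\pmod 4$, and the space $V_{T'}$ for $d\equiv 1\pmod 4$, have nonsingular $1$-dimensional radicals.
\end{lem}

\begin{proof}
Consider a basis whose non-orthogonality graph is a forest, with arbitrary values of $\phi$ at the nodes. If $u$ is a leaf joined to $v$, then $\la u,v\ra$ is nondegenerate with Arf invariant $\phi(u)\phi(v)$. We get a basis of $\la u,v\ra^{\perp}$ by deleting $u$ and $v$ and adding $u$ to the other neighbours of $v$. This leaves the rest of the graph unchanged, and adds $\phi(u)$ to the value of $\phi$ at those neighbours.

Let $P_j$ be the space of a path with $j$ nodes, and $M_j^{\pm}$ the nondegenerate $j$-space of the indicated type. Splitting off two pairs gives $P_j\cong M_4^-\perp P_{j-4}$. So $P_j$ has type $+,-,-,+$ for $j\equiv 0,2,4,6\pmod 8$, and has a nonsingular 1-dimensional radical for $j\equiv 1\pmod 4$.

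In $T_2$, split off $(u_2,u_1)$, $(u_0,t_1)$ and $(t_2,t_3)$ in turn. In $T'$, split off $(p,t_1)$ and $(p',t_1')$. In $T_4$, split off $(u_4,u_3)$ and $(u_2,u_1)$. This gives
\[
V_{T_2}\cong M_6^-\perp P_{d-6},\qquad V_{T'}\cong M_4^+\perp P_{d-4},\qquad V_{T_4}\cong M_4^-\perp P_{d-4},
\]
and the lemma follows.
\end{proof}

%%%%%%%
\section{Proofs of the main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The algebra $A$ generated by the string has a faithful irreducible module of dimension $n$. So $A$ is a full $t\times t$ matrix algebra over a division algebra $D$, and $n=t\dim D$. Let $K$ be an algebraic closure of the centre $Z$ of $D$. Then $A$ embeds in $A\otimes_ZK$, a full matrix algebra over $K$ of degree $t\sqrt{[D:Z]}\leq n$. The string generates this $K$-algebra, so Proposition~\ref{prop:bound}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
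None of the groups is cyclic or dihedral, so all ranks are at least 3. Part (a) follows from Theorems~\ref{thm:known} and~\ref{thm:bound} and Proposition~\ref{prop:large-q}.

Let $q=2$. The ranks of the three symmetric groups are given by~\cite[Theorem 3]{FL} and~\cite{Wh}. The group $\Orth^+(4,2)\cong\Sym(3)\wr\Sym(2)$ is a string C-group on $(2\;3)$, $(1\;4)(2\;5)(3\;6)$, $(4\;5)$. It has order 72, whereas a string C-group of rank at least 4 satisfying~\eqref{eq:string} has order at least 96~\cite{Co}. So its only rank is 3.

For the remaining groups $m\geq 3$, and Proposition~\ref{prop:two} gives the upper bounds. For existence we use Proposition~\ref{prop:fold} and Lemma~\ref{lem:types}. In (A), (B) and (C), the product $\rho_i\rho_{i+1}$ has order 3 for all $i\geq 3$, and the reduction in Proposition~\ref{prop:reduce} preserves this property. Each of these sequences therefore yields every rank from its own length down to 3.

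For $\Sp(2m,2)$, put $d=2m+1$. Use (A) if $m$ is odd and (B) if $m$ is even. This gives the ranks $3,\ldots,2m$.

For $\Orth^{\pm}(2m,2)$, put $d=2m$. If $m$ is even, then (A) and (B) give the ranks $3,\ldots,2m-1$ for both types. If $m$ is odd, then (B) gives these ranks for one type, which is the minus type when $m=3$. For the other type we have $m\geq 5$, and we use $T_4$ with $\ell=2m-5\geq 5$. Sequence (C) gives the ranks $3,\ldots,2m-3$, and sequence (D) gives rank $2m-1$. Finally, $\sigma_{t_{\ell-2}}\sigma_{t_{\ell-3}}$ has order 3, so Proposition~\ref{prop:reduce} applied to the reverse of (D) gives rank $2m-2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:simple}]
The group $\Omega^{\pm}(2m,q)$ is an absolutely irreducible subgroup of $\Sp(2m,q)$ containing no transvections. By Lemma~\ref{lem:end}, it is not generated by a string of $2m$ or more involutions.

For even $q\geq 4$, the simple group $G_2(q)$ is an absolutely irreducible subgroup of $\Sp(6,q)$. If it contained a transvection it would be generated by transvections, contrary to Theorem~\ref{thm:transv}. So Lemma~\ref{lem:end} bounds its ranks by 5. The ranks 3, 4 and 5 all occur by~\cite[Theorem 1.1 and Corollary 1.2]{Ch}; as reported there, their existence was found independently by Gvozdev and Nuzhin.
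\end{proof}

%%%%%%%
\section{Concluding remarks}
Irreducibility cannot be dropped from Theorem~\ref{thm:bound}. On the span of the matrix units $E_{1i}$ and $E_{in}$, with $1<i<n$, the commutator is a nondegenerate alternating form with values in $\la E_{1n}\ra$. A suitable basis of this span is a string with $2n-4$ terms.

Theorem~\ref{thm:bound} bounds the ranks of many other groups. For example, when $q$ is even the centre of $\mathrm{SL}(n,q)$ has odd order, so a string of involutions in $\PSL(n,q)$ lifts to a string of involutions in $\mathrm{SL}(n,q)$. Hence $\PSL(n,q)$ has no polytope of rank greater than $n+1$. We have not decided whether these groups have polytopes of unbounded rank, a question raised in~\cite{BFL}.

We do not claim that the bound for $\Omega^{\pm}(2m,q)$ in Corollary~\ref{coro:simple} is sharp. The highest rank of those groups is not determined here, and neither are the ranks of the orthogonal groups in odd characteristic.

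%%%%%%%
\end{document}
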